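\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimP}{\dim_{\rm P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Orbit complexity in several bases]{On orbit complexity in several bases: joint level sets and the sharpness of Furstenberg's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(p_i)$ be a finite or infinite family of pairwise multiplicatively independent integers and let $\alpha_i\in[0,1]$. We prove that the points whose $\times p_i$ orbit closure has dimension $\alpha_i$ for every $i$ form a set of Hausdorff dimension $\max\{0,1-\sum_i(1-\alpha_i)\}$, and that this set is uncountable whenever $\sum_i(1-\alpha_i)\le1$. For two bases this proves a conjecture of Chang, Li and Wu, and shows that equality occurs in Furstenberg's conjectured inequality for every splitting $\alpha_1+\alpha_2=1$. For a single subshift, we prove their level set formula for all continuous positive potentials, under weaker specification and pressure assumptions.
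\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbit complexity: symbolic setting}
Let $T$ be a continuous map of a compact metric space, and write $\mathcal O_T(x)$ for the forward orbit of $x$. The Hausdorff dimension of $\overline{\mathcal O_T(x)}$ measures the complexity of this orbit. One would like to know which values it takes and how many points realize each of them.

Chang, Li and Wu \cite{CLW} studied these questions for a subshift $(\Sigma,\sigma)$ with language $\mathcal L$, metrized by a strictly positive continuous function $\varphi$ (the notation is explained in Section \ref{prelim}). Put $\gamma=\dimH^\varphi\Sigma$ and
\[
E^\varphi_\sigma(\alpha)=\{x\in\Sigma:\dimH^\varphi\overline{\mathcal O_\sigma(x)}=\alpha\}.
\]
Their main theorem \cite[Theorem 1.2]{CLW} gives $\dimH^\varphi E^\varphi_\sigma(\alpha)=\alpha$ for $0\le\alpha\le\gamma$ under three assumptions. The function $\varphi$ has summable variations. There is a decomposition $\mathcal L=\mathcal C^p\mathcal G\mathcal C^s$, in the sense of Climenhaga and Thompson \cite{CT}, in which $\mathcal G$ has specification. Finally, $\sum_nZ_n(\mathcal C^p\cup\mathcal C^s,-\gamma\varphi)<\infty$. For such decompositions, Sun \cite{Sun} had earlier studied the density of intermediate pressures. Our first result drops the first assumption and weakens the other two.

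\begin{thm}\label{symbolic}
Let $\Sigma$ be a subshift over a finite alphabet and let $\varphi$ be a strictly positive continuous function on $\Sigma$.
\begin{enumerate}
\item For every $\alpha$, either $E^\varphi_\sigma(\alpha)$ is empty, or its Hausdorff and packing dimensions both equal $\alpha$.
\item Suppose that some $\mathcal G\subset\mathcal L$ has specification with sublinear gaps and satisfies $P(\mathcal G,-\gamma\varphi)=0$. Then $E^\varphi_\sigma(\alpha)\neq\emptyset$ for $0<\alpha\le\gamma$. Consequently
\[
\dimH^\varphi E^\varphi_\sigma(\alpha)=\dimP^\varphi E^\varphi_\sigma(\alpha)=\alpha\qquad(0\le\alpha\le\gamma).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The assumptions of \cite{CLW} imply those of (2). Indeed, $Z_n(\mathcal L,-\gamma\varphi)\ge1$ for all $n$, by Theorem \ref{GP} and submultiplicativity. Their summability condition therefore forces $\sum_nZ_n(\mathcal G,-\gamma\varphi)=\infty$, and so $P(\mathcal G,-\gamma\varphi)=0$. Some assumption is needed in (2), as minimal subshifts of positive entropy show. We use the convention $\dim\emptyset=0$ and do not claim that $E^\varphi_\sigma(0)$ is non-empty.
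\end{rem}

\subsection{Orbit complexity: several dynamical systems}
For an integer $p\ge2$ let $T_px=px$ on $\T=\R/\mathbb Z$, and put
\[
D_p(x)=\dimH\overline{\mathcal O_{T_p}(x)},\qquad E_p(\alpha)=\{x\in\T:D_p(x)=\alpha\}.
\]
Let $p$ and $q$ be multiplicatively independent, that is, $\log p/\log q\notin\mathbb Q$. Furstenberg \cite{Fur70} conjectured that $D_p(x)+D_q(x)\ge1$ for every irrational $x$. Shmerkin \cite{Shm19} and Wu \cite{Wu19} proved this outside a set of dimension zero, and Corso and Shmerkin \cite{CS} extended the underlying intersection theorem to any finite number of bases. Chang, Li and Wu computed the dimension of the level sets of $D_p+D_q$, and conjectured \cite[Conjecture 5.5]{CLW} that
\begin{equation}\label{conj}
\dimH\big(E_p(\alpha_1)\cap E_q(\alpha_2)\big)=\max\{0,\alpha_1+\alpha_2-1\}.
\end{equation}
They proved the upper bound. Their lower bound rests on Host's theorem and applies when one of $\alpha_1,\alpha_2$ equals $1$. More recently, Hochman \cite{Hoc} found irrational numbers with $D_p=0$ and $D_q=1$ for every $q$ independent of $p$. Becher, Bugeaud and Lew Deveali \cite{BBL} found numbers with $D_p=0$ that are normal to every such $q$. By work of Akhunzhanov (see \cite{BBL}), there are uncountably many numbers with $D_p<1$ for all $p$.

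Our main result prescribes the complexity exactly, in any family of independent bases at once.

\begin{thm}\label{main}
Let $(p_i)_{i\in I}$ be a finite or infinite family of at least two pairwise multiplicatively independent integers $p_i\ge2$, and let $\alpha_i\in[0,1]$. Put
\[
\Delta=\sum_{i\in I}(1-\alpha_i),\qquad E=\bigcap_{i\in I}E_{p_i}(\alpha_i).
\]
\begin{enumerate}
\item We have $\dimH E=\dimP E=\max\{0,1-\Delta\}$.
\item If $\Delta\le1$, there are closed $T_{p_i}$-invariant sets $A_i$ with $\dimH A_i=\alpha_i$ such that $E\cap\bigcap_iA_i$ is uncountable and has Hausdorff dimension $1-\Delta$.
\item If $\Delta<1$, the points of $E$ that are normal to every base $p_i$ with $\alpha_i=1$ form a set of Hausdorff dimension $1-\Delta$.
\end{enumerate}
\end{thm}

The upper bound in (1) follows quickly from \cite{CS}, so the new content is the construction. For two bases, (1) is the conjecture \eqref{conj}. Part (2) shows that the intersection bounds of \cite{Shm19,Wu19,CS} are attained for every choice of dimensions with $\Delta\le 1$, without translating or dilating the sets. It also gives, for each $\alpha\in[0,1]$, uncountably many $x$ with $D_p(x)=\alpha$ and $D_q(x)=1-\alpha$. We do not decide whether $E$ can contain an irrational number when $\Delta>1$. For two bases, that question is Furstenberg's conjecture itself.

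\begin{cor}\label{cor}
\begin{enumerate}
\item Let $p_0,\dots,p_r$ be pairwise multiplicatively independent, with $r\ge1$, and let $0\le s\le r+1$. The Furstenberg level set $\{x:\sum_iD_{p_i}(x)=s\}$ has Hausdorff and packing dimension $\max\{0,s-r\}$. It is uncountable if $s\ge r$.
\item Partition the integers $p\ge2$ into two classes $\mathcal R$ and $\mathcal S$ so that multiplicatively dependent integers lie in the same class. The numbers $x$ that are normal to every base in $\mathcal R$ and satisfy $D_p(x)<1$ for every $p\in\mathcal S$ form a set of Hausdorff dimension $1$.
\end{enumerate}
\end{cor}

Part (2) answers Problems 1 and 2 of \cite{BBL}. The case where $\mathcal S$ consists of the powers of one integer was settled in \cite{Hoc,BBL}.

The difficulty in Theorem \ref{main} is that an orbit closure sees every long block of digits. The bases therefore cannot be controlled in turn over longer and longer stretches, while switching between them at a fixed rate wastes a fixed amount of dimension. Proposition \ref{refine} shows how to recover this loss. A typical line meets a product of digit-restricted sets in the expected number of small boxes, and an entropy inequality shows that any particular line can be magnified so as to look typical most of the time.

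Several ideas are borrowed. Magnifying lines goes back to Furstenberg \cite{Fur70}, and our branching rules are in the spirit of the recurrent compact sets of Moreira and Yoccoz \cite{MY}. The entropy inequality follows the approach of Wu \cite{Wu19} and Austin \cite{Aus}, with Marstrand's theorem replaced by the restricted projection theorem of Gan, Guo and Wang \cite{GGW}. The possibility of using that theorem in this setting is mentioned in \cite{CS}. We obtain absolute continuity by Shmerkin's convolution argument \cite{Shm14}, and follow it with a density argument of the kind used in \cite{MS}.

We write $f\lesssim g$ when $f\le Cg$ for a constant $C$, and $f\asymp g$ when $f\lesssim g\lesssim f$. The distance from $x$ to $\mathbb Z$ is $\|x\|$.

\section{Preliminaries}\label{prelim}

\subsection{Subshifts and pressure}
Let $\Lambda$ be a finite alphabet. A subshift is a non-empty closed set $\Sigma\subset\Lambda^{\mathbb N}$ with $\sigma\Sigma\subset\Sigma$. For a word $u$ in its language $\mathcal L$, let $[u]\subset\Sigma$ be the corresponding cylinder. For $\mathcal D\subset\mathcal L$, let $\mathcal D_n$ be the set of words of length $n$ in $\mathcal D$. For continuous $\psi$ put $S_n\psi=\sum_{j<n}\psi\circ\sigma^j$ and
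\[
Z_n(\mathcal D,\psi)=\sum_{u\in\mathcal D_n}\sup_{[u]}e^{S_n\psi},\qquad
P(\mathcal D,\psi)=\limsup_{n\to\infty}\frac1n\log Z_n(\mathcal D,\psi).
\]
For a subshift $Y\subset\Sigma$, the number $P(Y,\psi)=P(\mathcal L(Y),\psi)$ is the usual topological pressure. Two distinct points with longest common prefix $u$ are at distance $\exp(-\min_{[u]}S_{|u|}\varphi)$. The superscript $\varphi$ refers to this metric.

\begin{thm}[{\cite[Theorem 2.1]{GP}}]\label{GP}
The Hausdorff and box dimensions of a subshift $Y\subset\Sigma$ both equal the unique zero of $s\mapsto P(Y,-s\varphi)$. Moreover, $Y$ carries an ergodic measure for which every set of full measure has this Hausdorff dimension.
\end{thm}

\begin{defn}
A collection $\mathcal G\subset\mathcal L$ has specification with sublinear gaps if there are integers $\tau_n=o(n)$ with the following property: for all $n,k$ and $u_1,\dots,u_k\in\mathcal G_n$, there are $v_1,\dots,v_{k-1}\in\Lambda^{\tau_n}$ with $u_1v_1\cdots v_{k-1}u_k\in\mathcal L$.
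\end{defn}

Ordinary specification is the case of constant $\tau_n$, with words of different lengths also allowed.

\begin{lem}\label{usc}
Let $\mathcal F^1\supset\mathcal F^2\supset\cdots$ be infinite subsets of $\mathcal L$, each closed under taking subwords. The sequences all of whose subwords lie in $\bigcap_t\mathcal F^t$ form a subshift $X$, and $P(X,\psi)=\inf_tP(\mathcal F^t,\psi)$.
\end{lem}

\begin{proof}
By compactness $X\ne\emptyset$, and the inequality $\le$ is clear. Fix $n$. By compactness again, there is $t$ such that every word of length $n+t$ in $\mathcal F^t$ begins with a word of $\mathcal L(X)_n$. Cutting long words into pieces of length $n$ gives $P(\mathcal F^t,\psi)\le\frac1n\log Z_n(\mathcal L(X),\psi)$. Now let $n\to\infty$.
\end{proof}

\subsection{Invariant subsets of the circle}
A set $A$ is $T_p$-invariant if $T_pA\subset A$. We use the following facts from \cite{Fur67}. A closed invariant set has equal Hausdorff and box dimensions. If $P_p(x,n)$ is the number of different blocks of length $n$ in the base $p$ expansion of $x$, then
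\begin{equation}\label{blocks}
D_p(x)=\lim_{n\to\infty}\frac{\log P_p(x,n)}{n\log p}=\inf_{n\ge1}\frac{\log P_p(x,n)}{n\log p}.
\end{equation}
Note also that $T_p^{-n}A$ is invariant and has the same dimension as $A$.

\begin{thm}[{\cite[\S1.6]{CS}; \cite{Shm19,Wu19} for $r=1$}]\label{CS}
If $p_0,\dots,p_r$ are pairwise multiplicatively independent and $A_i$ is closed and $T_{p_i}$-invariant, then
\[
\overline{\dim}_{\rm B}(A_0\cap\dots\cap A_r)\le\max\Big\{0,\sum_i\dimH A_i-r\Big\}.
\]
\end{thm}

The next statement follows as in \cite[Section 9]{Wu19} and \cite[Proposition 5.2]{CLW}.

\begin{prop}\label{upper}
For a family $(p_i)$ as in Theorem \ref{main} and any $t\ge0$,
\[
\dimP\Big\{x:\sum_i(1-D_{p_i}(x))\ge t\Big\}\le\max\{0,1-t\}.
\]
\end{prop}

\begin{proof}
Given a closed $T_p$-invariant set $A$, consider the points whose orbit stays in the union of the closed $p$-adic intervals of generation $n$ that meet $A$. They form a closed invariant set containing $A$, whose dimension tends to $\dimH A$ as $n\to\infty$. Only countably many sets arise in this way. Hence, for each $\eps>0$, the set in question is covered by countably many finite intersections $\bigcap A_i$ with $\sum(1-\dimH A_i)\ge t-\eps$. Apply Theorem \ref{CS}.
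\end{proof}

\subsection{Restricted projections}
Let $\Gamma:[-1,1]\to\R^{r+1}$ be a smooth curve with $\det(\Gamma',\dots,\Gamma^{(r+1)})\ne0$. For each $t$ in a $\delta$-net of $[-1,1]$, tile $\R^{r+1}$ by boxes of size $\delta\times\dots\times\delta\times1$ whose short sides are parallel to the span of $\Gamma'(t),\dots,\Gamma^{(r)}(t)$.

\begin{thm}[{\cite[Theorem 2.1]{GGW}}]\label{GGW}
Let $0<s<r$ and $\eta>0$. Let $\nu$ be a non-zero measure on the unit ball with $\nu(B(z,\rho))\le C_\nu\rho^s$ for all $z$ and $\rho$. Let $\mathbb W$ be a collection of the above boxes such that each point of $\operatorname{supp}\nu$ lies in $\gtrsim\delta^{\eta-1}$ of them. Then
\[
\#\mathbb W\gtrsim\nu(\R^{r+1})\,C_\nu^{-1}\,\delta^{-1-s+O(\sqrt\eta)},
\]
with constants independent of $\delta$ and $\nu$.
\end{thm}

The proof in \cite{GGW} is written out for the moment curve and, as stated there, applies to every non-degenerate curve. For two bases we need only $r=1$, where the estimate is a classical discretized form of Marstrand's theorem.

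\section{Proof of Theorem \ref{symbolic}}

\subsection{The size of a level set}
Let $Y$ be a subshift of dimension $\alpha$ and let $\eps>0$. Let $\mathcal F^t$ consist of the words of $\mathcal L$ whose subwords of length at most $t$ lie in $\mathcal L(Y)$, and let $Y_t\supset Y$ be the subshift defined by $\mathcal F^t$. By Lemma \ref{usc}, $P(Y_t,-(\alpha+\eps)\varphi)<0$ for large $t$. Thus $Y_t$ has box dimension at most $\alpha+\eps$. As $Y$ and $t$ vary, only countably many sets $Y_t$ occur, so $\dimP^\varphi E^\varphi_\sigma(\alpha)\le\alpha$.

If $E^\varphi_\sigma(\alpha)\ne\emptyset$, there is a subshift $Y$ of dimension $\alpha$. Let $\mu$ be the measure on $Y$ given by Theorem \ref{GP}. Almost every orbit is dense in $\operatorname{supp}\mu$, which has dimension $\alpha$. Hence $E^\varphi_\sigma(\alpha)$ has full measure and Hausdorff dimension at least $\alpha$. This proves (1).

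\subsection{Subshifts of intermediate dimension}
By the last paragraph, to prove (2) it suffices to find, for $0<\alpha<\gamma$, a subshift $X$ with $P(X,\psi)=0$, where $\psi=-\alpha\varphi$. We use nested families of blocks, as in \cite{Gri,CLW}. The connecting words may depend on the whole list being connected and may carry entropy, so we sum over all of them.

Put $4\kappa=(\gamma-\alpha)\min\varphi$, so that $P(\mathcal G,\psi)\ge4\kappa$. By the pigeonhole principle there are arbitrarily large $n$, a set $D\subset\mathcal G_n$ and a number $S$ such that $\#D\ge e^{S+2\kappa n}$ and $\sup_{[u]}S_n\psi\ge-S$ for all $u\in D$. Put $N=n+\tau_n$. For $w=u_1\cdots u_k\in D^k$ define
\[
\Phi(w)=\sum\ \sup_{[u_1v_1\cdots u_kv_k]}e^{S_{kN}\psi},
\]
where the sum runs over all $v_1,\dots,v_k\in\Lambda^{\tau_n}$ with $u_1v_1\cdots u_kv_k\in\mathcal L$. By specification there is at least one term, and clearly $\Phi(ww')\le\Phi(w)\Phi(w')$. Now $\tau_n=o(n)$, and $S_n\psi$ oscillates by $o(n)$ on cylinders of length $n$. So for large $n$,
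\begin{equation}\label{Phi}
(e^{\kappa n}/\#D)^k\le\Phi(w)\le\big((\#\Lambda)^{\tau_n}e^{-\alpha N\min\varphi}\big)^k\le1 .
\end{equation}
Fix such an $n$. For non-empty $B\subset D^\ell$ put $\Phi(B)=\sum_{w\in B}\Phi(w)$, $h(B)=\frac1\ell\log\#B$ and
\[
h^-(B)=\limsup_{k\to\infty}\ \max\{h(C):\emptyset\neq C\subset B^k,\ \Phi(C)\le1\}.
\]
Singletons qualify as $C$, so $h^-(B)\ge0$. Call $B$ \emph{ample} if $h^-(B)<h(B)$. By \eqref{Phi}, $D$ is ample.

Let $\mathcal F(B)$ be the set of subwords of the words $u_1v_1\cdots u_kv_k\in\mathcal L$ as above for which $u_1\cdots u_k$ is a concatenation of elements of $B$. If $B$ is ample, then $\Phi(B^k)>1$ for large $k$. Together with submultiplicativity this gives
\begin{equation}\label{squeeze}
0\le P(\mathcal F(B),\psi)\le\frac{\log\Phi(B)}{\ell N}.
\end{equation}

Let $B$ be ample and $0<\eps<1$. Choose $k\ge1/\eps$ and $C\subset B^k$ with $\Phi(C)\le1$ and
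\[
h(C)>h^-(B)-\eps\big(h(B)-h^-(B)\big).
\]
Put $j=\lceil\eps k\rceil$ and $B'=CB^j\subset B^{k+j}$. Then
\[
h(B')=\frac{kh(C)+jh(B)}{k+j}>h^-(B)\ge h^-(B'),
\]
so $B'$ is ample. Moreover $\mathcal F(B')\subset\mathcal F(B)$ and $\Phi(B')\le(\#D)^{\ell j}$. By \eqref{squeeze}, $0\le P(\mathcal F(B'),\psi)\le2\eps\log\#D$. We iterate this step, starting from $D$ and letting $\eps\to0$. Lemma \ref{usc} then yields the required subshift. \qed

\section{Segments and their entropy}\label{segments}

Fix pairwise multiplicatively independent bases $q=p_0,p_1,\dots,p_r$, with $r\ge1$.

\subsection{Segments}
Put $\omega=(\log q/\log p_i)_{i=1}^r$, and let $G\subset\T^r$ be the identity component of the closure of $\mathbb Z\omega$. We write $\vol$ for Haar probability measure on $G$ and on $G\times\T^r$. A \emph{period} is an integer $L\ge1$ with $L\omega\in G$. Periods exist, and for each of them the rotation by $L\omega$ is uniquely ergodic on $G$. Each coordinate $\theta_i\in[0,1)$ of $\theta\in G$ is uniformly distributed. Define
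\[
\ell_0(\theta,n)=n,\qquad\ell_i(\theta,n)=\lfloor\theta_i+n\omega_i\rfloor,\qquad u_i(\theta)=p_i^{-3-\theta_i}\le\tfrac18\qquad(1\le i\le r).
\]
Thus $p_i^{\ell_i(\theta,n)}\asymp q^n$ and $p_i^{\ell_i(\theta,n)}u_i(\theta)q^{-n}=u_i(\theta+n\omega)$.

A \emph{segment} is a pair $c=(\theta,y)\in G\times\T^r$, and we call $\theta$ its \emph{phase}. We think of it as the map
\[
\zeta_c(x)=(x,\,y+xu(\theta))\in\T^{r+1},\qquad0\le x\le1.
\]
For a period $n$ and an integer $0\le a<q^n$, define the segment
\[
c[n,a]=\Big(\theta+n\omega,\ \big(p_i^{\ell_i(\theta,n)}(y_i+aq^{-n}u_i(\theta))\big)_{i=1}^r\Big).
\]
It is a magnified piece of $c$: multiplying the $i$-th coordinate of $\zeta_c((a+x)q^{-n})$ by $p_i^{\ell_i(\theta,n)}$, for every $i$, gives $\zeta_{c[n,a]}(x)$. Finally, put $v(\theta)=(1,u(\theta))$ and let
\[
\Pi_\theta:\R^{r+1}\to\R^r,\qquad\Pi_\theta z=(z_i-z_0u_i(\theta))_{i=1}^r,
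\]
be the projection along $v(\theta)$.

\begin{lem}\label{curved}
Let $C\ge1$.
\begin{enumerate}
\item For $\xi\in\R^{r+1}$ with $|\xi|\ge1$, we have $\vol\{\theta:|\xi\cdot v(\theta)|\le C\}\lesssim|\xi|^{-1/r}$.
\item For $0\le s\le r$ and $\eps>0$ there is $\eta_0\in(0,1)$ such that the following holds for all small $\delta$. Let $\nu$ be a measure on $B(0,C)$ of mass at most $C$, with $\nu(B(z,\rho))\le\delta^{-\eta_0}\rho^s$ for all $z$ and all $\rho\ge\delta$. Then
\[
(\vol\times\nu)\big\{(\theta,z):\Pi_\theta\nu\big(B(\Pi_\theta z,C\delta)\big)\ge\delta^{s-\eps}\big\}\le\delta^{\eta_0}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The Lie algebra $\mathfrak g\subset\R^r$ of $G$ is spanned by rational vectors. It is not contained in $\{\lambda_i=0\}$, since $\omega_i$ is irrational. Nor is it contained in $\{\lambda_i\log p_i=\lambda_j\log p_j\}$ for $i\ne j$, since a rational vector with $\lambda_i\ne0$ would then make $p_i$ and $p_j$ dependent. So we can choose $\lambda\in\mathfrak g$ with $|\lambda|<1$ for which the numbers $\chi_0=0$ and $\chi_i=-\lambda_i\log p_i$ are distinct.

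Haar measure is the average of the uniform measures on the arcs $\{\theta+t\lambda:|t|\le1\}$. On such an arc, $v(\theta+t\lambda)$ is the image of $(e^{\chi_it})_{i=0}^r$ under one of at most $3^r$ diagonal matrices with entries $\asymp1$. It therefore suffices to prove both statements for the directions $(e^{\chi_it})_i$, $|t|\le1$, with other constants.

(1) Let $F(t)=\sum_i\xi_ie^{\chi_it}$. By Vandermonde's determinant, $\max_{0\le k\le r}|F^{(k)}(t)|\asymp|\xi|$, while $|F^{(r+1)}|\lesssim|\xi|$. Split $[-1,1]$ into boundedly many intervals, on each of which one of $|F|,\dots,|F^{(r)}|$ is $\gtrsim|\xi|$. The standard sublevel set estimate then gives the claim.

(2) The case $s=0$ is trivial, so assume $0<\eps<s$. Define $\Gamma$ by
\[
\Gamma_i'(t)=e^{-\chi_it}\prod_{j\ne i}(\chi_i-\chi_j)^{-1}.
\]
This curve is non-degenerate. By the vanishing of divided differences of polynomials of degree less than $r$, the vectors $\Gamma'(t),\dots,\Gamma^{(r)}(t)$ are orthogonal to $(e^{\chi_it})_i$. Rescale $\nu$ into the unit ball and smooth it at scale $\delta$. It then satisfies the hypothesis of Theorem \ref{GGW} with exponent $s-\eps/2$ and $C_\nu\lesssim\delta^{-\eta_0}$.

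Let $\mathbb W$ consist of the boxes that meet the unit ball and whose axis has an $O(\delta)$-neighbourhood of mass at least $\delta^{s-\eps}$. There are $\lesssim\delta^{\eps-s}$ of these for each $t$ in the net, so $\#\mathbb W\lesssim\delta^{-1-s+\eps}$. If the conclusion fails, then a compact set of mass $\gtrsim\delta^{\eta_0}$ is covered $\gtrsim\delta^{\eta_0-1}$ times by $\mathbb W$. Applying Theorem \ref{GGW} to the restriction of $\nu$ to this set gives $\#\mathbb W\gtrsim\delta^{-1-s+\eps/2+O(\sqrt{\eta_0})}$. This is a contradiction if $\eta_0$ is small.
\end{proof}

\subsection{An entropy inequality}
Fix a period $K$. A \emph{stationary path} is a stationary process $(c_n,a_n)_{n\in\mathbb Z}$ with $c_{n+1}=c_n[K,a_n]$ almost surely. It may carry additional labels $\Theta_n$ with values in a finite set. The phase $\theta$ of $c_0$ has law $\vol$, by unique ergodicity. Put
\[
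x_n=\sum_{j\ge0}a_{n+j}q^{-K(j+1)},\qquad z^{(n)}=\zeta_{c_n}(x_n).
\]
Let $w_n$ record $a_n$ and, for each $i\ge1$, the first $\ell_i(\theta+nK\omega,K)$ base $p_i$ digits of $z^{(n)}_i$. The word $w_0\cdots w_{n-1}$ then specifies a box in $[0,1]^{r+1}$ with sides $\asymp q^{-Kn}$ that contains $z^{(0)}$.

Let $\mathcal F$ be the $\sigma$-algebra generated by $c_n,\Theta_n$ for $n\le0$ and by $a_n$ for $n<0$. Unless stated otherwise, entropies are taken in base $q^K$. Let $h$ be the entropy of the process $(w_n)$, and put $h^*=H(a_0\mid\mathcal F)$. For every $n$,
\begin{equation}\label{two}
nh\le H(w_0\cdots w_{n-1}\mid\theta),\qquad nh^*\le H(a_0\cdots a_{n-1}\mid c_0).
\end{equation}
The first inequality holds because $\theta$ generates a factor of zero entropy. The second follows from the chain rule.

\begin{prop}\label{entropy}
Every ergodic stationary path satisfies $h^*\le\max\{0,h-r\}$.
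\end{prop}

\begin{proof}
Fix $0<\eps<1/2$ and put $s=\min\{h,r\}$. Take $\eta_0$ from Lemma \ref{curved}(2), with a large constant $C$ depending only on the bases, and put $\eta=\eps\eta_0$. Let $n$ be large, $\delta=q^{-Kn}$ and $w=w_0\cdots w_{n-1}$. Call a value of $w$ \emph{typical} if each of its prefixes of length $l\in[l_0,n]$ has probability between $q^{-Kl(h+\eta)}$ and $q^{-Kl(h-\eta)}$. By the Shannon--McMillan--Breiman theorem we can fix $l_0$, independent of $n$, so that $w$ is typical with probability at least $1-\eta$.

For each typical word, place an atom of mass equal to its probability at a corner of its box, and also at the translates of that corner by $\{0\}\times\{0,1\}^r$. Call the resulting measure $\nu$. As $\theta_i$ varies, the sequence $(\ell_i(\theta,jK))_{j\le l}$ takes at most $l+1$ values. So a ball of radius $q^{-Kl}$ meets $O(l^r)$ boxes of words of length $l$. For large $n$ it follows that $\nu(B(z,\rho))\le\delta^{-2\eta}\rho^s$ for $\rho\ge\delta$, and the lemma applies.

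Call a typical word \emph{heavy} for $\theta$ if one of its atoms $z$ makes $(\theta,z)$ exceptional in Lemma \ref{curved}(2), and \emph{light} otherwise. Typical words have probability at least $\delta^{h+\eta}$. So there are at most $\delta^{-h-\eta}$ of them, and the average over $\theta$ of the number of heavy words is at most $\delta^{\eta_0-h-\eta}$. Let $\pi$ be the probability that $w$ is heavy for $\theta$. We condition on whether $w$ is heavy, light or not typical, and use Jensen's inequality in the first case. With \eqref{two} this gives
\[
nh\le H(w\mid\theta)\le n\big(h-\pi\eta_0+O(\eta)\big)+O(1).
\]
Hence $\pi=O(\eps)$ for large $n$.

Now condition on $c_0=(\theta,y)$, with $y\in[0,1)^r$. Every typical word that can occur has an atom $z$ with $|\Pi_\theta z-y|\le C\delta/2$. If one such word is light, then all these atoms together have mass less than $\delta^{s-\eps}$. So at most $\delta^{s-\eps-h-\eta}$ light words can occur, and \eqref{two} gives
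\[
nh^*\le H(w\mid c_0)\le n\big(h-s+O(\eps)\big)+O(1).
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

Stationary paths will arise as follows. Take random finite paths of lengths $m\to\infty$, average the law of each over its shifts, and pass to a weak limit. In the limit $\theta$ has law $\vol$. The maps $c\mapsto c[K,a]$ and $c\mapsto\zeta_c$ are continuous outside a null set of phases, so the limit is a stationary path. Invariant events are $\mathcal F$-measurable modulo null sets. Hence almost every ergodic component inherits the conditional law of $a_0$ given $\mathcal F$, and $h^*$ is the average of its values on the components.

\subsection{A counting lemma}
Part (1) below is a version of Theorem \ref{CS} for neighbourhoods of lines. Part (2) will give normality.

\begin{lem}\label{count}
Let $A_i$ be closed and $T_{p_i}$-invariant with $\dimH A_i\le\beta_i$ for $0\le i\le r$, and suppose $d=\sum_i\beta_i-r>0$. Fix $C>0$. Let $\mathcal N(c,n)$ be the set of integers $0\le a<q^n$ for which $\zeta_c(aq^{-n})$ is within $Cq^{-n}$ of $A=\prod_iA_i$. The following hold as $n\to\infty$, uniformly in $c$.
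\begin{enumerate}
\item $\#\mathcal N(c,n)\le q^{n(d+o(1))}$.
\item Suppose $\beta_0=1$. Let $g\in C(\T)$ have Lebesgue integral $0$, and let $\eps>0$. There is $\kappa>0$, depending only on $q,g,\eps$, such that at most $q^{n(d-\kappa\min\{\kappa,d\}+o(1))}$ elements $a\in\mathcal N(c,n)$ satisfy $\sum_{j<n}g(q^{j-n}a)\ge\eps n$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that along a sequence of pairs $(c,n)$ with $n\to\infty$, the set being counted has at least $q^{nd'}$ elements. Choose $a$ uniformly from it. The first $m=\lfloor n/K\rfloor$ base $q^K$ digits of $aq^{-n}$ define a random path starting at $c$, of entropy at least $md'-O(1)$. Pass to a limiting stationary path.

Let $\mathcal P$ be a finite $\mathcal F$-measurable partition with null boundary that depends on finitely many coordinates. Before the limit, its shift to time $j$ is determined by $a_0,\dots,a_{j-1}$, for all but boundedly many $j$. The chain rule and concavity of conditional entropy therefore give $H(a_0\mid\mathcal P)\ge d'$ in the limit. Hence $h^*\ge d'$.

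At time $j$ the magnified point is within $O(q^{K(j-m)})$ of $A$, so in the limit $z^{(0)}\in A$ almost surely. On each ergodic component we thus have $h\le h_0+\sum_{i\ge1}\beta_i$, where $h_0\le\beta_0$ is the entropy of $(a_n)$. By Proposition \ref{entropy}, each component satisfies
\[
h^*\le\max\{0,d-(\beta_0-h_0)\}.
\]
Averaging gives $d'\le d$, which proves (1).

In case (2), the function $\frac1K\sum_{j<K}g(q^jx_0)$ has mean at least $\eps$. The components on which its mean is at least $\eps/2$ have total weight at least $\eps/(2\max|g|)$. Lebesgue measure is the unique measure of maximal entropy for $T_q$, and entropy is upper semicontinuous. So on these components $h_0\le1-\kappa$, with $\kappa>0$ depending only on $q,g,\eps$. Taking $\kappa\le\eps/(2\max|g|)$ and averaging, we get $d'\le d-\kappa\min\{\kappa,d\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Branching rules}
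We keep the notation of Section \ref{segments}. An \emph{$i$-cell} for $(\theta,n)$ is a half-open $p_i$-adic interval in $\T$ of generation $\ell_i(\theta,n)$. A \emph{rule} $U$ of period $L$ assigns to each $\theta\in G$ and $0\le i\le r$ a non-empty union $U_i(\theta)$ of $i$-cells for $(\theta,L)$. We require $U_0$ to be constant and, for $i\geq 1$, $U_i$ to be a step function of $\theta_i$ alone. The rule $U^m$ of period $mL$ is defined by
\[
U_i^m(\theta)=\{z\in\T:p_i^{\ell_i(\theta,jL)}z\in U_i(\theta+jL\omega)\text{ for }0\le j<m\}.
\]
We refer to the $j$-th condition by saying that \emph{block $j$ of $z$ lies in $U$}. Write $V\prec U$ if $V$ has period $mL$ and $V_i(\theta)\subset U^m_i(\theta)$ for all $i$ and $\theta$. Let $\#U_i(\theta)$ be the number of cells, and put
\[
\beta_i(U)=\frac1{L\log q}\int_G\log\#U_i(\theta)\,d\theta .
\]
By unique ergodicity, $\#U_i^m(\theta)=q^{mL(\beta_i(U)+o(1))}$ uniformly in $\theta$. If $U_i\equiv\T$, then $\beta_i(U)=1$.

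\begin{lem}\label{hull}
There is a closed $T_{p_i}$-invariant set $A_i(U)$ of dimension at most $\beta_i(U)$ that contains $\bigcap_mU_i^m(\theta)$ for every $\theta$.
\end{lem}

\begin{proof}
Take the closure of the union of all forward images of these sets. A string of $l$ consecutive digits of one of their points lies within $m=l\log p_i/(L\log q)+O(1)$ consecutive blocks. The function $U_i^m$ takes $O(m)$ values. So there are at most $p_i^{l(\beta_i(U)+o(1))}$ such strings.
\end{proof}

An integer $0\le a<q^L$ is a \emph{$\rho$-move} for $U$ at $c=(\theta,y)$ if $q^{-L}[a,a+1)\subset U_0$ and, for each $i\ge1$, the open $\rho p_i^{-\ell_i(\theta,L)}$-neighbourhood of the arc
\[
y_i+u_i(\theta)q^{-L}[a,a+1]
\]
lies in $U_i(\theta)$. The move leads to the segment $c[L,a]$. These neighbourhoods are nested along successive moves. Hence $m$ successive $\rho$-moves for $U$ form a $\rho$-move for $U^m$, and similarly when different rules are used in succession. We call $U$ \emph{$N$-branching} if, for some $\rho>0$, every segment has at least $N$ $\rho$-moves.

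\begin{prop}\label{refine}
Let $U$ be a $2$-branching rule. Let $0<b_i<\beta_i(U)$ for $0\le i\le r$, and suppose $d=\sum_ib_i-r>0$. For every $\eps>0$ there is a rule $V\prec U$, of some period $L'$, that is $\max\{2,q^{L'(d-\eps)}\}$-branching and satisfies $b_i\le\beta_i(V)\le b_i+\eps$ for all $i$.
\end{prop}

The conclusion does not depend on how wasteful the branching of $U$ is. This is what allows us to reach $\Delta=1$.

\subsection{Proof of Theorem \ref{main} modulo Proposition \ref{refine}}
The upper bound in (1) is Proposition \ref{upper}, so we assume $\Delta\le1$. Index the bases by $0,1,2,\dots$ and put
\[
r_k=\min\{k,\#I-1\},\qquad\Delta_k=\sum_{i\le r_k}(1-\alpha_i).
\]

\subsubsection{A sequence of rules}
For $k\ge1$ we construct a rule $U_{(k)}$ of period $L_k$ for the bases $p_0,\dots,p_{r_k}$, such that:
\begin{enumerate}
\item[(a)] $U_{(k+1)}\prec U_{(k)}$ in the coordinates $i\le r_k$;
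\item[(b)] $\alpha_i<\beta_i(U_{(k)})\le\alpha_i+k^{-2}$ if $\alpha_i<1$, and the $i$-th set of the rule is $\T$ if $\alpha_i=1$;
\item[(c)] $U_{(k)}$ is $N_k$-branching, where $N_k=q^{L_kd_k}\ge2$ is an integer and $d_k\ge1-\Delta_k-1/k$.
\end{enumerate}
We begin with the rule all of whose sets equal $\T$, which is $2$-branching. When a new base enters, we give it the set $\T$ and pass to a power of the current rule whose period is a period for the enlarged family. The new group $G$ projects into the old one, so the rule remains $2$-branching.

To obtain $U_{(k)}$ from the current rule, choose $b_i$ slightly larger than $\alpha_i$ when $\alpha_i<1$. Then choose $b_i<1$ very close to $1$ when $\alpha_i=1$. Since $\Delta_k\le1$, we can arrange that $\sum(1-b_i)<\min\{1,\Delta_k+1/(2k)\}$. Apply Proposition \ref{refine} with a small $\eps$, and enlarge the $i$-th set to $\T$ whenever $\alpha_i=1$.

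Let $0=n_1<n_2<\cdots$ with $L_k\mid n_k$. A \emph{play} starts from $c=(0,0)$, for which $\zeta_c(x)=(x,p_1^{-3}x,p_2^{-3}x,\dots)$, and makes moves for $U_{(k)}$ between the times $n_k$ and $n_{k+1}$. At time $n$ it has selected an interval $q^{-n}[a,a+1]$, which corresponds to the segment $c[n,a]$. A play thus determines a point $x\in[0,1]$. We discard the countably many plays for which $x$ is rational.

By (a) and Lemma \ref{hull}, for $i\le r_k$ the point $x$ lies in $T_{p_i}^{-\ell_i(0,n_k)}A_i(U_{(k)})$. Let $A_i$ be the intersection of these sets over all $k$ with $r_k\ge i$. Then $A_i$ is closed and invariant, it contains all such points $x$, and $\dimH A_i\le\alpha_i$ by (b). In particular,
\begin{equation}\label{below}
D_{p_i}(x)\le\alpha_i\qquad(i\in I).
\end{equation}
As soon as one of these points belongs to $E$, we also have $\dimH A_i=\alpha_i$.

\subsubsection{The case $\Delta<1$}
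Take $n_k\ge kL_k$. At each step of stage $k$, choose uniformly among $N_k$ fixed moves at the current segment, and let $\mu$ be the law of $x$. Since $\liminf d_k\ge1-\Delta$ and $L_k/n_k\to0$, we have $\mu(B(x,\rho))\le\rho^{1-\Delta-o(1)}$ as $\rho\to0$. So $\mu$ vanishes on sets of Hausdorff dimension less than $1-\Delta$. By Proposition \ref{upper}, $\sum_i(1-D_{p_i}(x))\le\Delta$ almost surely. With \eqref{below} this forces $x\in E$. This proves (1) and (2) in the present case.

For (3), let $\alpha_j=1$, and let $g$ and $\eps$ be as in Lemma \ref{count}(2). We apply that lemma to the bases $p_0,\dots,p_{r_k}$, reordered so that $p_j$ plays the role of $q$. We use the segment $(0,0)$, the sets $T_{p_i}^{-3}A_i$ and $\beta_i=\alpha_i$, so that $d=1-\Delta_k$. As $\kappa$ does not depend on $k$, we have $d-\kappa\min\{\kappa,d\}<1-\Delta$ for large $k$. Hence the points of $\bigcap_iA_i$ with
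\[
\limsup_{n\to\infty}\frac1n\sum_{l<n}g(T_{p_j}^lx)>\eps
\]
form a set of Hausdorff dimension less than $1-\Delta$, which is $\mu$-null. Letting $g$ and $\eps$ run through countable dense sets shows that $\mu$-almost every $x$ is normal to base $p_j$.

\subsubsection{The case $\Delta=1$}
We choose the times $n_k$ inductively. Suppose that finitely many intervals have been selected at time $n_k$. From each of them make two different moves for $U_{(k)}$, and let $J$ be any of the resulting intervals. Continuing from $J$ with moves for $U_{(k)}$ forever produces a set of Hausdorff dimension at least $d_k>0$. By Proposition \ref{upper}, this set contains an irrational point $x_J$ with
\[
\sum_{i\le r_k}(1-D_{p_i}(x_J))\le1-d_k+1/k\le\Delta_k+2/k.
\]
By Lemma \ref{hull} and (b), $D_{p_i}(x_J)\le\alpha_i+k^{-2}$ for every $i\le r_k$. The two bounds together give $D_{p_i}(x_J)\ge\alpha_i-3/k$. By \eqref{blocks}, $P_{p_i}(x_J,k)\ge p_i^{k\alpha_i-3}$.

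Since $x_J$ is irrational, this lower bound for $P_{p_i}(\cdot,k)$ holds on a neighbourhood of $x_J$, for all $i\le r_k$. Follow the moves leading to $x_J$ up to a time $n_{k+1}$, divisible by $L_{k+1}$ and so large that for every $J$ the selected interval lies in this neighbourhood.

We obtain uncountably many points $x$ with $P_{p_i}(x,k)\ge p_i^{k\alpha_i-3}$ whenever $i\le r_k$. By \eqref{blocks} and \eqref{below}, they belong to $E\cap\bigcap_iA_i$. \qed

\subsection{Proof of Proposition \ref{refine}}
Let $\rho\le1/16$ be a constant for which $U$ is $2$-branching. The same $\rho$ works for all powers of $U$.

\medskip
\noindent\textbf{Step 1. A target rule.}
Let $i\ge1$, and let $m_0$ be so large that the cells of $U^{m_0}$ have length at most $1/8$. A move at a segment with $y_i=1/2$ shows that $U_i^{m_0}(\theta)$ meets $[1/2,5/8]$, so it has a cell inside $[1/4,3/4]$. Hence $U_i^m(\theta)$ has $q^{mL(\beta_i(U)+o(1))}$ cells inside $[1/4,3/4]$. We replace $U$ by a large power, whose period we still call $L$, and increase each $b_i$ by an arbitrarily small amount. We can then choose a rule $W$ of period $L$ with
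\[
W_i(\theta)\subset U_i(\theta),\qquad\#W_i(\theta)=q^{Lb_i}\ge2,\qquad W_i(\theta)\subset[\tfrac14,\tfrac34]\ \text{ if }i\ge1 .
\]

Let $U^{m,\eps}\prec U$ be the rule of period $mL$ formed by those cells of $U_i^m(\theta)$ in which at most $\eps m$ of the $m$ blocks fail to lie in $W$. Counting the positions and contents of the failing blocks gives
\[
b_i\le\beta_i(U^{m,\eps})\le b_i+o(1)\quad\text{as }\eps\to0,\text{ uniformly in }m.
\]
It therefore suffices to show, for $0<\eps<d/3$, that there are arbitrarily large $M$ for which $U^{M,2\eps}$ is $q^{ML(d-3\eps)}$-branching.

\medskip
\noindent\textbf{Step 2. Absolute continuity.}
Let $\mu_{\theta,i}$ be the law of
\[
\sum_{j\ge0}X_j\,p_i^{-\ell_i(\theta,(j+1)L)},
\]
where the $X_j$ are independent and $X_j$ is uniform on the integers that index the cells of $W_i(\theta+jL\omega)$. This measure has no atoms, and almost surely all blocks lie in $W$. Put $\mu_\theta=\prod_{i=0}^r\mu_{\theta,i}$. We claim that for almost every $\theta$ the measure $\Pi_\theta\mu_\theta$ has a density $f_\theta\in L^2(\R^r)$.

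Fix an integer $t$ with $d'=(1-1/t)\sum_ib_i-r>0$. Write $\mu_\theta=\mu'_\theta*\mu''_\theta$, where $\mu''_\theta$ comes from the terms with $t\mid j$ and $\mu'_\theta$ from the others. The measure $\mu'_\theta$ gives mass $\lesssim q^{-n(d'+r)}$ to balls of radius $q^{-n}$. Its blocks obey a rule $W'$ of period $tL$ with $\beta_i(W')=(1-1/t)b_i$. By Lemmas \ref{hull} and \ref{count}(1), the part of its support in $\Pi_\theta^{-1}B(y,q^{-n})$ is covered by $q^{n(d'+o(1))}$ such balls. Hence $\Pi_\theta\mu'_\theta(B(y,q^{-n}))\le q^{-n(r-o(1))}$ uniformly in $y$, and so
\begin{equation}\label{L2}
\int_{|\xi|\le R}|\widehat{\Pi_\theta\mu'_\theta}(\xi)|^2\,d\xi\lesssim R^r\sup_y\Pi_\theta\mu'_\theta(B(y,1/R))\le R^{o(1)}.
\end{equation}

We turn to $\mu''_\theta$. Let $Y$ be a positive common multiple of all non-zero differences between indices of cells of $W$. The Fourier transform of the $i$-th factor of $\mu_\theta''$ is an infinite product. Each of its terms is an average of at least two characters, and has modulus at most $\exp(-\kappa_1\|Y\xi p_i^{-n}\|^2)$ with $n=\ell_i(\theta,(j+1)L)$, $t\mid j$. These values of $n$ have bounded gaps, and $\|p_ix\|\le p_i\|x\|$. Therefore
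\[
|\widehat{\mu''_{\theta,i}}(\xi)|\le\exp\Big(-\kappa_2\sum_{n\ge0}\|Y\xi p_i^{-n}\|^2\Big)\le e^{-\kappa_3s_i(\xi)},
\]
where $s_i(\xi)$ is the number of pairs of unequal adjacent digits in the base $p_i$ expansion of $\lfloor Y|\xi|\rfloor$. The last step holds because $\|x\|\ge p_i^{-2}$ when the first two digits of the fractional part of $x$ differ. The positive constants $\kappa_1,\kappa_2,\kappa_3$ do not depend on $\theta$.

Let $\Xi_R$ be the set of $\xi\in\R^{r+1}$ with $R\le|\xi|\le2R$ such that $|\widehat{\mu''_\theta}(\xi)|>R^{-\kappa}$ for some $\theta$. Every such $\xi$ has $s_i(\xi_i)\le(\kappa/\kappa_3)\log R$ for all $i$. Counting integers with so few digit changes, we can fix $\kappa>0$ so that $\Xi_R$ is covered by $R^{1/(2r)}$ unit cubes for all large $R$. By Lemma \ref{curved}(1), the set of $\theta$ for which $v(\theta)^\perp$ meets $\Xi_R$ has measure $\lesssim R^{-1/(2r)}$.

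The Fourier transform of $\Pi_\theta\mu''_\theta$ is the restriction of $\widehat{\mu''_\theta}$ to $v(\theta)^\perp$, up to a linear change of variable. The Borel--Cantelli lemma along dyadic $R$ now gives $|\widehat{\Pi_\theta\mu''_\theta}(\xi)|\lesssim|\xi|^{-\kappa}$ for almost every $\theta$. Combining this with \eqref{L2} on dyadic annuli proves the claim.

\medskip
\noindent\textbf{Step 3. Most segments have many moves.}
Put $K=mL$ and $N=\lceil q^{K(d-\eps)}\rceil$. Let $\mathcal B_m$ be the set of segments with fewer than $N$ $\rho$-moves for $U^{m,\eps}$. We claim that
\begin{equation}\label{bad}
\vol(\mathcal B_m)\to0\qquad(m\to\infty).
\end{equation}

The set $\{f_\theta>0\}$ is bounded and has Lebesgue measure at least $\|f_\theta\|_2^{-2}$. By Poincar\'e recurrence, for almost every $\theta$ all the densities $f_{\theta+jL\omega}$ exist, and their $L^2$ norms are bounded along an infinite set of $j$. Fix such a $\theta$.

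A \emph{box of level $j$} is a product of cells of $U^j_0,\dots,U^j_r$ at $\theta$, translated by a vector of $\{0\}\times\mathbb Z^r$. For such a box $Q$, let $\mu_Q$ be the image of $\mu_{\theta+jL\omega}$ under the diagonal affine map from the unit cube onto $Q$. This map takes the direction $v(\theta+jL\omega)$ to $v(\theta)$. So $\Pi_\theta\mu_Q$ has a density $f_Q$, which is an affine copy of $f_{\theta+jL\omega}$ at scale $\asymp q^{-jL}$.

For every $y\in\R^r$ and every $j$, a succession of $j$ moves for $U$ yields a box of level $j$ that meets the line $\Pi_\theta^{-1}(y)$. Consequently $\bigcup_Q\{f_Q>0\}$ has positive upper density at every $y$, and so it has full Lebesgue measure. Thus almost every $y$ is a Lebesgue point of some $f_Q$ with $f_Q(y)>0$. Fix such $y$ and $Q$, and let $j$ be the level of $Q$.

Put $\delta=\frac1{16}\min_{i\ge1}p_i^{-\ell_i(\theta,K)}\asymp q^{-K}$. For large $m$, the tube $\Pi_\theta^{-1}B(y,\delta)$ has $\mu_Q$-mass $\gtrsim q^{-Kr}$. Its part with $z_0\in q^{-K}[a,a+1)$ has diameter $O(q^{-K})$, hence mass $\lesssim q^{-K(d+r)}$. So $\gtrsim q^{Kd}$ of these parts have positive mass, with constants independent of $m$.

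In each such part choose a point $z$ all of whose blocks lie in $U$, and lie in $W$ from block $j$ on. For $i\ge1$, block $m$ of $z_i$ lies in $W$, so $z_i$ is in the middle half of its $i$-cell for $(\theta,K)$. The arc $y_i+u_i(\theta)q^{-K}[a,a+1]$ is at most $1/8$ as long as this cell, and passes within $\delta$ of $z_i$. It therefore stays at least $1/16$ of the length of the cell away from the endpoints of the cell. So $a$ is a $\rho$-move for $U^{m,\eps}$ as soon as $\eps m\ge j$. Almost every segment thus lies outside $\mathcal B_m$ for all large $m$, which gives \eqref{bad}.

\medskip
\noindent\textbf{Step 4. Every segment has many moves.}
Put $J=\lceil C_0q^K\rceil$. Cut $\T^r$ into $J^r$ equal cubes. Cut $G$ by finitely many hyperplanes $\{\theta_i=\mathrm{const}\}$, all of which are null, into pieces on which $\ell_i(\theta,K)$, $U^m$ and $U^{m,\eps}$ are constant and each $\theta_i\in[0,1)$ varies by at most $1/J$. A \emph{tile} is the product of a piece and a cube. Fix $C_0$, independent of $m$, so large that a $\rho$-move for $U^m$ or $U^{m,\eps}$ at one segment of a tile is a $\rho/2$-move at all its segments.

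Call a tile \emph{bad} if it is contained in $\mathcal B_m$, and \emph{good} otherwise. To each good tile assign a list of $N$ moves for $U^{m,\eps}$, and to each bad tile a list of two moves for $U^m$. We take these to be $\rho$-moves at one segment of the tile, and we take $m$ large, so that $N\ge2$. Consider the Markov chain on segments that chooses each move uniformly from the list of the current tile.

We claim that, if $m$ is large, then for all large $m'$ and every starting segment,
\begin{equation}\label{claim}
\mathbb P(\text{at most $\eps m'$ of the first $m'$ tiles are bad})\ge\tfrac12 .
\end{equation}
Suppose that this fails for arbitrarily large $m'$. Use the tiles as labels $\Theta_n$ and pass to a limiting stationary path of period $K$. In the limit, $c_0$ lies in the closure of $\Theta_0$. Given $\mathcal F$, the digit $a_0$ is uniform on the list of $\Theta_0$, since this property can be tested against continuous functions. Moreover, $\pi=\mathbb P(\Theta_0\text{ is bad})\ge\eps/2$. Some ergodic component has the same three properties, and we pass to it.

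Every list has at least two entries, so $h^*=H(a_0\mid\Theta_0)>0$. Proposition \ref{entropy} then gives $h\ge r+h^*$. On the other hand, $\theta$, $\Theta_0$ and $a_0$ determine $w_0$ up to a number of choices that is bounded independently of $m$. By \eqref{two},
\[
r+h^*\le H(w_0\mid\theta)\le H(\Theta_0\mid\theta)+h^*+O(1/K).
\]
With entropy now taken in natural logarithms, this says that
\[
H(\Theta_0\mid\theta)\ge r\log J-O(1),
\]
where the constant does not depend on $m$.

Almost surely $\theta$ determines its piece, which leaves $J^r$ possible tiles. The proportion of these that are bad has mean at most $\vol(\mathcal B_m)$. Conditioning on whether $\Theta_0$ is bad and using Jensen's inequality, we obtain
\[
H(\Theta_0\mid\theta)\le\log2+r\log J+\pi\log\frac{\vol(\mathcal B_m)}{\pi}.
\]
Since $\pi\ge\eps/2$, the last two inequalities contradict \eqref{bad} when $m$ is large. This proves \eqref{claim}.

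Each path counted in \eqref{claim} has probability at most $N^{-(1-\eps)m'}$. So from every segment there are at least $\frac12N^{(1-\eps)m'}$ such paths, and each is a $\rho/2$-move for $U^{mm',2\eps}$. As $d\le1$, their number is at least $q^{mm'L(d-3\eps)}$ for large $m'$. This is what Step 1 required. \qed

\section{Furstenberg level sets}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) On the level set we have $\sum_i(1-D_{p_i}(x))=r+1-s$, so the upper bound is Proposition \ref{upper}. The remaining assertions follow from Theorem \ref{main} with $\alpha_i=s/(r+1)$.

(2) Let $(p_i)$ be the family of all integers at least $2$ that are not perfect powers. They are pairwise multiplicatively independent, and every base is a power of one of them. Neither $D_p(x)$ nor normality to base $p$ changes when $p$ is replaced by a power. Given $0<\eps<1$, put $\alpha_i=1$ for $p_i\in\mathcal R$, and choose $\alpha_i<1$ for $p_i\in\mathcal S$ so that $\Delta<\eps$. By Theorem \ref{main}(3), the set in question has Hausdorff dimension at least $1-\eps$.
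\end{proof}

\end{document}
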